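\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eo}{\operatorname{eo}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1:} {\it #2}}

\begin{document}

\title[Sharp bounds for the density of local times]{Sharp two-sided bounds for the joint density of the local times of continuous-time Markov chains}
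\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the joint density of the local times of a continuous-time Markov chain on an irreducible range of $n$ sites. Brydges, van der Hofstad and K\"onig found an exact formula and an upper bound for it. We evaluate the density up to a factor $\e^{O(n/\kappa)}$, in terms of the Donsker--Varadhan functional and two determinants. Here $\kappa$ is the minimal cut of the optimal flow of jumps, and the implied constant is absolute.

The upper bound needs no condition on $\kappa$. The lower bound holds for all reversible chains, and for all other chains once $\kappa$ exceeds an absolute constant. We show that (1) the order $n/\kappa$ is attained in both directions, and (2) without reversibility the condition on $\kappa$ cannot be dropped. As an application we obtain precise asymptotics for measurable functionals of the local times in growing boxes.
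\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)_{t\ge0}$ be a Markov chain on a finite or countable set $\Lambda$, with conservative generator $A=(A_{x,y})$, and let $\E_a$ denote expectation when $X_0=a$. We are concerned with the law of the local times
\[
\ell_T(x)=\int_0^T\1_{\{X_s=x\}}\,\d s .
\]
Write $R_T$ for the set of sites visited by time $T$. By \cite{DV75}, the exponential cost of a profile $l\in(0,\infty)^R$ on a finite set $R\subseteq\Lambda$ is
\begin{equation}\label{rate}
I(l)=-\inf_{g\in(0,\infty)^R}\sum_{x,y\in R}l_xA_{x,y}\frac{g_y}{g_x}.
\end{equation}

Brydges, van der Hofstad and K\"onig \cite[Theorem 2.1]{BHK07} identified the law exactly. On $\{X_T=b,\,R_T=R\}$, the local times have the density
\begin{equation}\label{BHK}
\rho_{ab}(l)={\det}_{ab}(-A+\partial_l)\int_{[0,2\pi]^R}\e^{\sum_{x,y\in R}A_{x,y}\sqrt{l_xl_y}\,\e^{{\rm i}(\theta_x-\theta_y)}}\prod_{x\in R}\frac{\d\theta_x}{2\pi}.
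\end{equation}
Here $\det_{ab}$ is the $(b,a)$ cofactor of the $R\times R$ submatrix, and $\partial_l$ is the diagonal matrix of partial derivatives. The reference measure $\sigma_T$ on $\{l\colon\sum_xl_x=T\}$ is Lebesgue measure in any $|R|-1$ coordinates.

The size of $\rho_{ab}$ is difficult to read off from \eqref{BHK}. The estimate derived in \cite{BHK07} is an upper bound only, and for random walk in a box it misses $\log\rho_{ab}$ by a term of order $|R|\log T$. A formula with positive terms was later found by Huang, Kious, Sidoravicius and Tarr\`es \cite{HKST18}. Pemmasani \cite{Pem26} recently obtained the asymptotics with relative error $O(1/T)$ when $A$ and $R$ are fixed and $l/T$ stays in a compact subset of the open simplex. The constants there depend on these data, whereas the applications in \cite{BHK07} concern sets $R$ that grow with $T$.

In this paper we determine the size of $\rho_{ab}$ with absolute constants. For an explicit function $\widehat\rho_{ab}$, we prove that
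\begin{equation}\label{main}
\Big|\log\frac{\rho_{ab}(l)}{\widehat\rho_{ab}(l)}\Big|\le C\,\frac{|R|}{\kappa}\qquad\text{whenever }\kappa\ge C.
\end{equation}
The number $\kappa=\kappa(l)$ is the smallest expected number of exits from a nonempty proper subset of $R$, for the stationary chain that realizes $l$ at least cost. The estimate has the following features:
\begin{enumerate}
\item it assumes no symmetry, no bound on the rates or the degrees, and no spectral gap;
\item its error is of optimal order, and it gives $\rho_{ab}\sim\widehat\rho_{ab}$ as soon as $|R|=o(\kappa)$;
\item for reversible chains it holds at every point $l$, while for general chains some lower bound on $\kappa$ is necessary.
\end{enumerate}

Section~\ref{sec-result} contains the main result, Theorem~\ref{thm-main}, and the examples that show its optimality. In Section~\ref{sec-poisson} we prove local limit bounds for Poisson flows, and in Section~\ref{sec-forest} we deduce the theorem. Section~\ref{sec-appl} treats measurable functionals. Earlier work and the origins of our tools are discussed in Section~\ref{sec-dis}.

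\section{Asymptotics of the density}\label{sec-result}

Fix a set $R\subseteq\Lambda$ with $2\le n=|R|<\infty$, sites $a,b\in R$, and $l\in(0,\infty)^R$. Let $E=\{(x,y)\in R^2\colon x\ne y,\ A_{x,y}>0\}$. We assume that $R$ is \emph{irreducible}, that is, $(R,E)$ is strongly connected. For $c\colon E\to\R$ and $B\subseteq E$ we put
\[
\dv c(x)=\sum_y(c_{x,y}-c_{y,x}),\qquad c(B)=\sum_{e\in B}c_e,\qquad c^B=\prod_{e\in B}c_e,
\]
and we identify $B$ with its indicator function.

The sum in \eqref{rate} is strictly convex and coercive in $\log g$ modulo constants. It therefore has a minimizer $g$, unique up to a factor. The Euler--Lagrange equation says that the flow
\[
Q_{x,y}=l_xA_{x,y}\,g_y/g_x,\qquad (x,y)\in E,
\]
satisfies $\dv Q=0$. Its minimal cut is
\[
\kappa=\min_{\emptyset\ne S\subsetneq R}\ \sum_{x\in S,\,y\notin S}Q_{x,y}.
\]

Let $\tau(c)$ be the sum of $c^t$ over the sets $t\subseteq E$ that are spanning trees when directions are ignored. For $U\subseteq R$, let $\vec\tau_U(c)$ be the sum of $c^t$ over the spanning forests directed towards the set of roots $U$, and write $\vec\tau_b=\vec\tau_{\{b\}}$. Both sums are determinants, by the matrix-tree theorem. We define
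\begin{equation}\label{rhohat}
\widehat\rho_{ab}(l)=\e^{-I(l)}\,\frac{g_a}{g_b}\,\Big(\prod_{x\ne b}\frac1{l_x}\Big)\frac{\vec\tau_b(Q)}{\sqrt{(2\pi)^{n-1}\tau(Q)}}.
\end{equation}

We also regard a function $c\ge0$ on $E$ as an undirected electrical network with conductances $c_e$. Its effective resistance is $r_c(x,y)$, and $r_c(e)=r_c(x,y)$ for $e=(x,y)$. Let
\[
m(c)=\min_H\sum_{\{x,y\}\in H}r_c(x,y),
\]
where $H$ runs over all spanning trees of the complete graph on $R$. Thus $m(c)=\infty$ if $c$ is disconnected. We abbreviate $r=r_Q$, $m=m(Q)$ and $\delta=(n-1)/\kappa$. The letter $C$ denotes large absolute constants, which may change from line to line.

\begin{theorem}[Two-sided bounds for the density]\label{thm-main}
There is an absolute constant $C$ such that, for all $A,R,a,b,l$ as above, $m\le(n-1)/\kappa$ and:
\begin{enumerate}
\item[(i)] $\rho_{ab}(l)\le\e^{Cm}\,\widehat\rho_{ab}(l)$;
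\item[(ii)] $\rho_{ab}(l)\ge\e^{-Cm}\,\widehat\rho_{ab}(l)$ if the chain is reversible, or if $m\le1/C$;
\item[(iii)] $\rho_{ab}(l)\ge\e^{-Cn/\kappa}\,\widehat\rho_{ab}(l)$ if $\kappa\ge C$.
\end{enumerate}
In particular, \eqref{main} holds.
\end{theorem}

Part (iii) uses the recent strong thin tree theorem of \cite{OAI26}, quoted as Theorem~\ref{thm-thin} below. Parts (i) and (ii) do not depend on it. The next statement shows that only the constants in \eqref{main} can be improved.

\begin{prop}[Optimality]\label{prop-sharp}\
\begin{enumerate}
\item[(i)] For all $n\ge2$ and $\kappa\ge1$, there are symmetric examples in which $\log(\rho_{ab}/\widehat\rho_{ab})$ equals $(\frac1{16}+O(\kappa^{-1}))\delta$, and others in which it equals $(-\frac3{16}+O(\kappa^{-1}))\delta$.
\item[(ii)] For each $\kappa\in(0,1)$ there are $c>0$ and, for all large even $n$, an example with $\rho_{ab}/\widehat\rho_{ab}\le\e^{-cn^2}$.
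\end{enumerate}
\end{prop}

We begin by writing \eqref{BHK} in probabilistic terms. The result is a form of the formula in \cite{HKST18}. Let $N=(N_e)_{e\in E}$ be independent Poisson variables with means $Q_e$, and put
\[
p(z)=\P(\dv N=z),\qquad p_*=\big((2\pi)^{n-1}\tau(Q)\big)^{-1/2},\qquad d=\1_a-\1_b .
\]
We shall use the identity
\begin{equation}\label{mecke}
\E[N^t\varphi(N)]=Q^t\,\E[\varphi(N+t)],\qquad t\subseteq E,\ \varphi\ge0,
\end{equation}
and its analogue for products of falling factorials.

\begin{lemma}\label{lem-rep}
With $t$ running over the spanning trees directed towards $b$,
\begin{equation}\label{rep}
\frac{\rho_{ab}(l)}{\widehat\rho_{ab}(l)}=\sum_t\frac{Q^t}{\vec\tau_b(Q)}\,\frac{p(d-\dv t)}{p_*}=\frac{\E[\vec\tau_b(N);\,\dv N=d]}{\vec\tau_b(Q)\,p_*}.
\end{equation}
\end{lemma}

\begin{proof}
The integral in \eqref{BHK} is the constant term of a Laurent series in $z_x=\e^{{\rm i}\theta_x}$. Replacing $z_x$ by $\sqrt{l_x}z_x$ shows that it is also the constant term of $\exp(\sum_{x,y}l_xA_{x,y}z_x/z_y)$. On this function, $\partial_l$ acts as the diagonal matrix $V$ with entries $\sum_yA_{x,y}z_x/z_y$. Conjugating $V-A$ by ${\rm diag}(z)$ gives a matrix with zero row sums. By the matrix-tree theorem,
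\[
{\det}_{ab}(V-A)=\frac{z_b}{z_a}\sum_tA^t\prod_xz_x^{\dv t(x)}.
\]
Taking the constant term, we obtain
\[
\rho_{ab}(l)=\e^{\sum_xl_xA_{x,x}}\sum_tA^t\sum_{k\in\mathbb N_0^E\colon\dv(k+t)=d}\ \prod_{(x,y)\in E}\frac{(l_xA_{x,y})^{k_{x,y}}}{k_{x,y}!}.
\]
Now substitute $l_xA_{x,y}=Q_{x,y}g_x/g_y$. The powers of $g$ combine to $g_a/g_b$, and $\sum_xl_xA_{x,x}+Q(E)=-I(l)$. This gives the first equality. The second follows from \eqref{mecke}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sharp}]
In both parts $l\equiv1$, and $Q$ agrees with $A$ on $E$.

(i) Take $R=\{1,\dots,n\}$ with nearest-neighbour rates $\kappa$, and $b=n$. There is only one tree in \eqref{rep}. The ratio equals $(\sqrt{4\pi\kappa}\,\e^{-2\kappa}\Ical_\nu(2\kappa))^{n-1}$, where $\Ical_\nu$ is the modified Bessel function, $\nu=0$ for $a=1$, and $\nu=1$ for $a=n$. The claim follows from $\sqrt{2\pi s}\,\e^{-s}\Ical_\nu(s)=1+(1-4\nu^2)/(8s)+O(s^{-2})$.

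(ii) Let $n=2j$. Take a directed path $u_1\to\dots\to u_j$ with rates $j\kappa$, and $j$ return routes $u_j\to v_i\to u_1$ with rates $\kappa$. The minimal cut is $\kappa$. Let $a=b=u_1$. Every tree in \eqref{rep} contains all the edges $(v_i,u_1)$. Hence $\dv(N+t)=0$ forces $N_e\ge j-1$ on all $j-1$ edges of the path. Since $\kappa<1$, this has probability at most $\e^{-c'j^2}$ with $c'>0$, for large $j$. On the other hand, $p_*\ge(4\pi j)^{-n/2}$ by Hadamard's inequality.
\end{proof}

\section{Local bounds for Poisson flows}\label{sec-poisson}

In this section we compare $p(z)$ with $p_*$. The bounds are Propositions~\ref{prop-upper} and~\ref{prop-lower}.

\subsection{Electrical networks}

Networks may have parallel edges and are added by superposition. A tree or a multigraph is a network with unit conductances. We use the following standard facts; see \cite{LP16}. The resistance $r_c$ is a metric and decreases in $c$. The function $\log\tau(c)$ is concave, with partial derivatives $r_c(e)$. For a connected network, $\sum_ec_er_c(e)=n-1$ (Foster's identity).

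For a partition $P$ of the vertices, $\partial P$ is the set of edges between different parts, and $\partial S=\partial\{S,S^{\rm c}\}$. A network has \emph{strength at least $s$} if $c(\partial P)\ge s(|P|-1)$ for all $P$. By the Tutte--Nash-Williams theorem \cite[Chapter 51]{Sch03}, this holds if and only if some random spanning tree contains each $e$ with probability at most $c_e/s$. Summing the flow out of each part shows that $Q$ has strength at least $\kappa$.

Suppose that $x$ is joined to the other vertices $y$ by conductances $\lambda w_y$, where $\sum_yw_y=1$. \emph{Eliminating} $x$ means deleting it and adding the conductance $\lambda w_yw_z$ to each pair $\{y,z\}$. This preserves the remaining resistances and divides $\tau$ by the \emph{pivot} $\lambda$. We always eliminate successive leaves of a tree attaining $m(c)$. The reciprocal of a pivot is at most the resistance to any remaining vertex. Therefore
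\begin{equation}\label{pivots}
\tau(c)=\prod_{i=1}^{n-1}\lambda_i,\qquad\sum_{i=1}^{n-1}\frac1{\lambda_i}\le m(c).
\end{equation}

\begin{lemma}\label{lem-net}
Let $c$ be a connected network on $n$ vertices.
\begin{enumerate}
\item[(i)] If $c$ has strength at least $s$, then $m(c)\le(n-1)/s$ and $\tau(c)\ge s^{n-1}$. In particular, $m\le\delta$.
\item[(ii)] $\sum_ec_er_c(e)^2\le2m(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Foster's identity, the random tree above has expected total resistance at most $(n-1)/s$. The bound on $\tau$ follows from \eqref{pivots} and the inequality between the geometric and harmonic means.

(ii) By \eqref{pivots}, it suffices to show that eliminating $x$ lowers the sum by at most $2/\lambda$. Let $\phi$ be the Gaussian free field, so that $r_c(y,z)={\rm Var}(\phi_y-\phi_z)$. Put $\bar\phi=\sum_yw_y\phi_y$. Let $\Gamma$ be the covariance matrix of $(\phi_y-\bar\phi)_{y\ne x}$, and put $s_y=\Gamma_{y,y}$ and $\bar s=\sum_yw_ys_y$. The Markov property gives $r_c(x,y)=1/\lambda+s_y$. So the deleted edges contribute
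\[
1/\lambda+2\bar s+\lambda\sum_yw_ys_y^2 .
\]
Since $\Gamma w=0$, the added edges contribute
\[
\frac\lambda2\sum_{y,z}w_yw_z(s_y+s_z-2\Gamma_{y,z})^2\ge\lambda\sum_yw_ys_y^2+\lambda\bar s^2 .
\]
The difference is at most $1/\lambda+2\bar s-\lambda\bar s^2\le2/\lambda$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop-upper}
For every $z$, $p(z)\le p_*\e^{Cm}$.
\end{prop}

\begin{proof}
By Fourier inversion $p(z)\le Z(Q)$, where
\[
Z(c)=\int\exp\Big(-\sum_{e=(x,y)}c_e\big(1-\cos(\theta_x-\theta_y)\big)\Big)\prod_x\frac{\d\theta_x}{2\pi}.
\]
Eliminate $x$, and put $u=|\sum_yw_y\e^{{\rm i}\theta_y}|\in[0,1]$. Integrating the factors at $x$ over $\theta_x$ gives $\e^{-\lambda}\Ical_0(\lambda u)$. The added edges give the factor $\e^{-\lambda(1-u^2)/2}$. The quotient of these two quantities satisfies
\[
\e^{-\lambda(1-u)^2/2}\,\e^{-\lambda u}\Ical_0(\lambda u)\le(2\pi\lambda)^{-1/2}\e^{C/\lambda}.
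\]
Indeed, for $u\le\frac12$ the left side is at most $\e^{-\lambda/8}$. For $u\ge\frac12$, use $\e^{-s}\Ical_0(s)\le(2\pi s)^{-1/2}\e^{C/s}$, $u^{-1/2}\le\e^{1-u}$ and $(1-u)-\frac\lambda2(1-u)^2\le\frac1{2\lambda}$. Now iterate and apply \eqref{pivots}.
\end{proof}

\subsection{The lower bound}

For $f\colon E\to\R$, let $\|f\|^2=\sum_ef_e^2/Q_e$.

\begin{prop}\label{prop-lower}
If $F\colon E\to[0,\infty)$ and $\dv F=z\in\Z^R$, then
\[
p(z)\ge p_*\exp\big(-Cm-2\|F-Q\|^2\big).
\]
\end{prop}

We shall round $F$ to an integer flow by halving a large multiple of it repeatedly. The following lemma gives the cost of one halving. For a multigraph $M$ with even degrees, let $\eo(M)$ be the probability that a uniformly random orientation is Eulerian, meaning that it has zero divergence. Put $K_0=2\e^4$.

\begin{lemma}\label{lem-eo}
For every such $M$ on $n$ vertices and every tree $H$ on the same vertices,
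\[
\eo(M)\ge(2/\pi)^{(n-1)/2}\,\tau(M+K_0H)^{-1/2}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $x$ be a leaf of $H$, and let $H'=H-x$. Let $y_1,\dots,y_{2k}$ be the other ends of the edges of $M$ at $x$. The case $k=0$ is immediate, so let $k\ge1$.

Choose a uniform perfect matching $\nu$ of $\{1,\dots,2k\}$. Form $M_\nu$ by replacing each matched pair of edges by one edge $\{y_i,y_{\nu(i)}\}$, and discard loops. An Eulerian orientation of $M$ has one incoming and one outgoing edge in every pair for exactly $k!$ of the $(2k-1)!!$ matchings. Hence
\begin{equation}\label{split}
\eo(M)=\frac{(2k-1)!!}{2^kk!}\,\E[\eo(M_\nu)]\ge\frac{\e^{-1/(2k)}}{\sqrt{\pi k}}\,\E[\eo(M_\nu)].
\end{equation}

Consider functions $\phi$ on the remaining vertices that vanish at one fixed vertex. Put $u_i(\phi)=\phi_{y_i}-\frac1{2k}\sum_j\phi_{y_j}$. Let $S$ be the sum of $\sum_iu_i^2$ and the Dirichlet form of $(M-x)+K_0H'$. Minimizing the Dirichlet form of $M+K_0H$ over $\phi_x$ leaves a form that dominates $S$. Thus
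\begin{equation}\label{schur}
\tau(M+K_0H)\ge(2k+K_0)\det S .
\end{equation}
The Dirichlet form of $M_\nu+K_0H'$ is $S-\sum_iu_iu_{\nu(i)}$. The matrix $\Gamma_{i,j}=\langle u_i,S^{-1}u_j\rangle$ satisfies $0\preceq\Gamma\preceq{\rm Id}$ and $\Gamma\1=0$. With $P_\nu$ the permutation matrix of $\nu$,
\[
\tau(M_\nu+K_0H')=\det S\,\det({\rm Id}+Y),\qquad Y=-\Gamma^{1/2}P_\nu\Gamma^{1/2}.
\]

Let $s=\tr\Gamma$. Then $\E\tr Y=s/(2k-1)$. In $\tr Y^2=\sum_{i,j}\Gamma_{i,j}\Gamma_{\nu(i),\nu(j)}$, the terms with $j=i$ have total mean at least $(s^2-s)/(2k-1)$, and those with $j=\nu(i)$ are nonnegative. Other terms occur only if $k\ge2$. Their total mean is $[(2k-1)(2k-3)]^{-1}$ times
\[
\sum_{i,j,i',j'\text{ distinct}}\Gamma_{i,j}\Gamma_{i',j'}=s^2-4\sum_i\Gamma_{i,i}^2+2\sum_{i\ne j}\Gamma_{i,j}^2\ge s^2-4s\ge-4 .
\]
The eigenvalues of $Y$ lie in $(-1,1]$, where $\log(1+y)\le y-y^2/4$. Therefore
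\[
\E\log\det({\rm Id}+Y)\le\frac{s-(s^2-s-4)/4}{2k-1}\le\frac3k .
\]
We insert the induction hypothesis in \eqref{split}, and use Jensen's inequality and \eqref{schur}. This gives the asserted bound multiplied by $\e^{-2/k}(1+\e^4/k)^{1/2}$. That factor is at least one, since $\e^{4/k}\le1+\e^4/k$ by convexity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-lower}]
The polyhedron $\{F\ge0\colon\dv F=z\}$ is the convex hull of its integer points. By continuity, we may thus assume that $M_J=2^JF$ is integer-valued for all large $J$.

We construct random multigraphs $M_{J-1},\dots,M_0$ with $\dv M_j=2^jz$. For $j\ge1$, the degrees of $M_j$ are even. Colour its edges red or blue by fair coins, conditioned on both colours having divergence $2^{j-1}z$. The condition says that reversing the blue edges gives an Eulerian orientation, so it has probability $\eo(M_j)$. Let $M_{j-1}$ be the red part. The two parts have the same law, and hence $\E M_j=2^jF$.

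Let $h_j$ be the relative entropy of the law of $M_j$ with respect to independent Poisson variables with means $2^jQ_e$. Compare the pair of colour classes with two independent Poisson fields with means $2^{j-1}Q_e$. By the chain rule, its relative entropy is $h_j-\E\log\eo(M_j)$. By superadditivity, it is at least $2h_{j-1}$. Let $H$ attain $m(Q)$. Lemma~\ref{lem-eo} and the concavity of $\log\tau$ give
\[
2h_{j-1}\le h_j+\tfrac12\log\big((2^{j-1}\pi)^{n-1}\tau(F+K_0H)\big).
\]
Multiply by $2^{-j}$, sum over $1\le j\le J$, and let $J\to\infty$. By Stirling's formula,
\[
2^{-J}h_J\to\sum_e\big(F_e\log(F_e/Q_e)-F_e+Q_e\big)\le\|F-Q\|^2 .
\]
Moreover $h_0\ge-\log p(z)$, and $\sum_{j\ge1}2^{-j}=\sum_{j\ge1}(j-1)2^{-j}=1$. Hence
\[
-\log p(z)\le\|F-Q\|^2+\tfrac12\log\big((2\pi)^{n-1}\tau(F+K_0H)\big).
\]
Finally, by concavity and Lemma~\ref{lem-net}(ii),
\[
\log\frac{\tau(F+K_0H)}{\tau(Q)}\le\sum_e(F_e-Q_e)r(e)+K_0m\le\sqrt{2m}\,\|F-Q\|+K_0m .\qedhere
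\]
\end{proof}

\section{Random forests and the proof of the theorem}\label{sec-forest}

To combine \eqref{rep} with Proposition~\ref{prop-lower}, we need a flow $f$ of small norm with the same divergence as a random tree. Without reversibility we must also keep $Q-f$ nonnegative. We therefore build the tree and the flow together, and stop using edges on which $f$ becomes large. The result is a forest, whose components are joined afterwards.

\subsection{Edges of small resistance}

Put $\varepsilon=1/40$. For $D\subseteq E$, write $r_D$ for the resistance in the network $Q\1_D$. Call $D$ \emph{good} if $r_D(e)\le\varepsilon$ for all $e\in D$. Unions of good sets are good. So for each $B\subseteq E$ there is a largest good subset $\core(B)$ of $E\setminus B$, and it decreases as $B$ grows.

\begin{lemma}\label{lem-core}
If $\kappa\ge C$ and $D=\core(B)$, then
\[
Q(E\setminus D)+\sum_{e\in D}Q_er_D(e)^2\le C\big(\delta+Q(B)\big).
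\]
\end{lemma}

\begin{proof}
For $0\le c\le Q$, put $k(c)=(Q-c)(E)$, and let $\widetilde\tau(c)$ be the product of $\tau$ over the components of $c$.

Suppose first that $r_c(e)\le1$ on $\supp c$, and write $k=k(c)$. Join the components by a set $H$ of bridges of unit conductance, so that $\tau(c+H)=\widetilde\tau(c)$. Take a random spanning tree with marginals at most $Q/\kappa$. Keep its edges in $\supp c$ and complete them to a spanning tree of $c+H$. Each new edge has resistance at most one. By Foster's identity,
\begin{equation}\label{mcore}
m(c+H)\le\frac1\kappa\Big(\sum_{e\in\supp c}Q_er_c(e)+\sum_{e\notin\supp c}Q_e\Big)\le\delta+\frac k\kappa .
\end{equation}
For $c_s=c+H+s(Q-c)$, the Cauchy--Schwarz inequality and Lemma~\ref{lem-net}(ii) give $\frac{\d}{\d s}\log\tau(c_s)\le\sqrt{2k\,m(c_s)/s}$. Integrating over $(0,1)$ yields
\begin{equation}\label{taucore}
\log\tau(Q)-\log\widetilde\tau(c)\le\sqrt{8k(\delta+k/\kappa)} .
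\end{equation}

Now consider pairs $(P,c)$ in which $P$ is a partition of $R$, $0\le c\le Q$ vanishes on $B\cup\partial P$, and $c$ has strength at least one on each part. To construct one such pair, let $P^0$ maximize $|P|-Q(\partial P\setminus B)$, and let $c^0=Q$ off $B\cup\partial P^0$. No refinement of $P^0$ is better, so the pair is admissible. Comparison with the trivial partition gives
\[
Q(\partial P^0\setminus B)\le|P^0|-1\le k(c^0)/\kappa,
\]
and hence $k(c^0)\le2Q(B)$. Contracting the parts in $Q$ leaves a network of strength at least one. By Lemma~\ref{lem-net}(i), this implies $\widetilde\tau(c^0)\le\tau(Q)$.

By compactness, some admissible pair $(P,c)$ maximizes
\[
\Theta=|P|-\varepsilon k(c)-\log\widetilde\tau(c).
\]
Suppose that a part splits into $q\ge2$ pieces with crossing weight exactly $q-1$. A random spanning tree of this part with marginals at most $c$ then has exactly $q-1$ crossing edges. It therefore spans each piece, and the pieces have strength at least one. Deleting the crossing edges does not increase $\widetilde\tau$, by the contraction argument just used. So it raises $\Theta$ by at least $(1-\varepsilon)(q-1)$, which is impossible.

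Thus no strength constraint is tight, and any positive $c_e$ can be lowered slightly. Maximality gives $r_c(e)\le\varepsilon$. It follows that $\supp c$ is good and that $Q(E\setminus D)\le k=k(c)$. Compare $\Theta$ with its value at $(P^0,c^0)$, using \eqref{taucore} and $|P|-1\le k/\kappa$. We obtain
\[
\varepsilon k\le2\varepsilon Q(B)+k/\kappa+\sqrt{8k(\delta+k/\kappa)} .
\]
For $\kappa\ge C$ this gives $k\le C(\delta+Q(B))$. The bound on the sum follows from Lemma~\ref{lem-net}(ii) and from \eqref{mcore} applied to $Q\1_D$.
\end{proof}

\subsection{A random forest and its flow}

Let $b\in W\subseteq R$, and let $c\ge0$ and $k\ge0$ be jump and killing rates. Consider the operator
\[
Lh(x)=\sum_yc_{x,y}(h_x-h_y)+k_xh_x,\qquad x\notin W,
\]
on functions that vanish on $W$. Its determinant is
\[
\Delta_W(c,k)=\sum_{U\subseteq R\setminus W}\vec\tau_{W\cup U}(c)\prod_{u\in U}k_u,\qquad\Delta_R=1 .
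\]
Its inverse, extended by zero, is the Green function $G$. If $c$ is connected and $\dv c\ge0$ off $b$, then $\langle h,Lh\rangle\ge\frac12\sum c_{x,y}(h_x-h_y)^2$. In this case $L$ is invertible, and the choice $h=G(\cdot,x)$ gives
\begin{equation}\label{green}
G(x,x)\le2r_c(x,y),\qquad y\in W .
\end{equation}

A \emph{branch} from $v\notin W$ is a self-avoiding directed path $\gamma$ starting at $v$, possibly of length zero, of which only the last vertex $u$ may lie in $W$. If $u\in W$, its weight is $w_{c,k}(\gamma)=c^\gamma$. Otherwise we call it \emph{killed}, and its weight is $c^\gamma k_u$. Sorting forests by the path from $v$ to its root, we get
\begin{equation}\label{branch}
\Delta_W(c,k)=\sum_\gamma w_{c,k}(\gamma)\,\Delta_{W\cup\gamma}(c,k).
\end{equation}

To $D\subseteq E$ we attach the rates $Q\1_D$ and $k^D_x=\sum_{y\colon(x,y)\in E\setminus D}Q_{x,y}$, and we write $\Delta_W(D)$ and $w_D$ accordingly. Then $\Delta_W(D)$ is the total $Q$-weight of the choices of one outgoing edge at each $x\notin W$ that contain no cycle within $D$. So it is positive, and it increases as $D$ shrinks.

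We define a process $(W_i,D_i,f_i)$, with filtration $(\Fcal_i)$, starting from $W_0=\{b\}$ and $f_0=0$. In the \emph{plain} version, $D_i=E$. In the \emph{frozen} version,
\[
D_i=\core(B_i),\qquad B_i=\{e\colon|f_i(e)|\ge Q_e/4\}.
\]
At step $i$, let $v$ be the first site outside $W_{i-1}$ in a fixed order. Choose a branch $\gamma_i$ from $v$ with probability
\[
w_{D_{i-1}}(\gamma_i)\,\frac{\Delta_{W_i}(D_{i-1})}{\Delta_{W_{i-1}}(D_{i-1})},\qquad W_i=W_{i-1}\cup\gamma_i .
\]
Let $j_i$ be the unit current in the network $Q\1_{D_{i-1}}$ from the first to the last vertex of $\gamma_i$. Put $q_i(e)=\P(e\in\gamma_i\mid\Fcal_{i-1})$ and
\[
f_i=f_{i-1}+q_i+j_i-\E[j_i\mid\Fcal_{i-1}].
\]
The flow changes only on $D_{i-1}$, so $B_i$ increases and $D_i$ decreases. We stop when $W_i=R$. Let $f,B,D$ be the final values, $t$ the union of the branches, and $K$ the number of killed branches. Then $t$ is a spanning forest with $K+1$ components, and $\dv f=\dv t$. In the plain version, $t$ has the law $Q^t/\vec\tau_b(Q)$ that appears in \eqref{rep}.

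\begin{lemma}\label{lem-flow}
In the plain version, $\E\|f\|^2\le Cm$. In the frozen version, if $\kappa\ge C$, then $|f|\le Q/2$ and $\E[\|f\|^2+Q(E\setminus D)]\le C\delta$.
\end{lemma}

\begin{proof}
Fix $e=(x,y)\in E$. With $G$ the Green function for a pair $(W,D)$, put
\[
\psi=[G(x,x)-G(y,x)]+[G(y,y)-G(x,y)].
\]
The two brackets are the derivatives of $\log\Delta_W$ in $c_{x,y}$ and $c_{y,x}$. Differentiate the polynomial identity \eqref{branch}. This shows that, for fixed $D$, adding a random branch lowers each bracket in mean. If $e\in D$, the first one is lowered by $\P(e\in\gamma)/Q_e$.

The quantity $\psi$ need not be monotone in $(W,D)$, so we correct it. For $x,y\notin W$, write the inverse of the $\{x,y\}$-block of $G$ as $\left(\begin{smallmatrix}\lambda&-\alpha\\-\beta&\lambda'\end{smallmatrix}\right)$. This is a Schur complement of $L$. Since $\dv Q=0$, both the row sums and the column sums of $L$ are nonnegative, and Schur complements inherit this. Hence $0\le\alpha,\beta\le\min(\lambda,\lambda')$. By the path expansion of the Schur complement, $\lambda,\lambda'$ increase and $\alpha,\beta$ decrease when $W$ grows or $D$ shrinks. With $\zeta=\lambda\lambda'-\alpha\beta$, we have
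\[
\psi=\frac{\lambda+\lambda'-\alpha-\beta}{\zeta},\quad\ \partial_\lambda\psi=-\frac{(\lambda'-\alpha)(\lambda'-\beta)}{\zeta^2},\quad\ \partial_\alpha\psi=-\frac{(\lambda-\beta)(\lambda'-\beta)}{\zeta^2}.
\]
Now $\zeta\ge\lambda(\lambda'-\beta)$ and $\zeta\ge\lambda'(\lambda-\beta)$, so $\partial_\alpha\psi\ge-1/(\lambda\lambda')$. The same holds with $x$ and $y$ exchanged. Therefore
\[
\Psi=\psi+\frac{\alpha+\beta}{\lambda\lambda'}
\]
decreases when $W$ grows or $D$ shrinks, and so does $\Psi-\psi$. If $x$ or $y$ lies in $W$, we put $\Psi=\psi$. This corresponds to the limit $\lambda\to\infty$ or $\lambda'\to\infty$, so monotonicity persists.

The number $1/\lambda$ is $G(x,x)$ for the pair $(W\cup\{y\},D)$. It is at most its value for $D=E$, which is at most $2r(e)$ by \eqref{green}. Thus $0\le\Psi\le2/\lambda+2/\lambda'\le8r(e)$.

Let $\Psi_i$ be the value at $(W_i,D_i)$. We have shown that $\Psi_i$ is nonincreasing and that $q_i(e)\le Q_e\E[\Psi_{i-1}-\Psi_i\mid\Fcal_{i-1}]$. Consequently $q_i(e)\le8Q_er(e)$ and, for $\Fcal_{i-1}$-measurable $Y_i\ge0$,
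\begin{equation}\label{carleson}
\E\sum_iY_i\,q_i(e)\le8Q_er(e)\,\E\max_iY_i .
\end{equation}
Taking $Y_i=\sum_{i'\le i}q_{i'}(e)$ and then $Y_i=1$ gives $\E(\sum_iq_i(e))^2\le128\,Q_e^2r(e)^2$.

The triangle inequality for resistances gives $\|j_i\|^2\le\sum_{e\in\gamma_i}r_{D_{i-1}}(e)$. Let $r^*(e)$ be the maximum of $r_{D_i}(e)$ over the $i$ with $e\in D_i$, and zero if there is none. We use the orthogonality of martingale increments, \eqref{carleson} and Lemma~\ref{lem-net}(ii), and find
\[
\E\|f\|^2\le512\,m+16\,\E\sum_eQ_er(e)r^*(e)\le Cm+C\Big(m\,\E\sum_eQ_er^*(e)^2\Big)^{1/2}.
\]
In the plain version $r^*=r$, and the claim follows.

In the frozen version, $r^*=r_D$ on $D$ and $r^*\le1$ elsewhere. Also $Q(B)\le16\|f\|^2$. By Lemma~\ref{lem-core},
\[
Q(E\setminus D)+\sum_eQ_er^*(e)^2\le C(\delta+\|f\|^2).
\]
Together with the previous display, this gives the bound on the expectation. Finally, reciprocity and the maximum principle give $|j_i(e)|\le Q_er_{D_{i-1}}(e)\le\varepsilon Q_e$ for $e\in D_{i-1}$. So one step changes the flow on $e$ by at most $10\varepsilon Q_e=Q_e/4$. It follows that $|f|\le Q/2$.
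\end{proof}

We next compare these forests with the trees counted by $\vec\tau_b$. For an outcome $o$ of the frozen process, let
\[
\omega(o)=\e^{-6Q(E\setminus D)}\prod_{i\colon\gamma_i\text{ killed}}2k^{D_{i-1}}_{u_i},
\]
where $u_i$ is the last vertex of $\gamma_i$. Multiply the transition probabilities and use the monotonicity of $\Delta_W(D)$ in $D$. This gives
\begin{equation}\label{omega}
\omega(o)\,Q^{t}\ge\vec\tau_b(Q)\,\P(o)\,2^K\e^{-6Q(E\setminus D)}.
\end{equation}

\begin{lemma}\label{lem-count}
If $M\colon E\to\mathbb N_0$ is connected and $\dv M=d$, then
\[
\sum_o\omega(o)M^{t(o)}\le\e^{4m(M)}\,\vec\tau_b(M).
\]
\end{lemma}

\begin{proof}
Let $b\in U\subseteq R$. List $U$ as $v_0=b,v_1,\dots$, in the order of a depth-first search of a tree attaining $m(M)$. Then $\sum_ir_M(v_{i-1},v_i)\le2m(M)$. Adding the root $v_i$ multiplies $\vec\tau$ by the current value of $G(v_i,v_i)$. By \eqref{green} and $2s\le\e^s$,
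\[
\vec\tau_U(M)\le\e^{2m(M)}\vec\tau_b(M).
\]
Let $U_0\ni b$ maximize $2^{-|U|}\vec\tau_U(M)$. Then $2^{|U_0|-1}\le\e^{2m(M)}$, and so
\begin{equation}\label{start}
\Delta_{\{b\}}(M,\1_{U_0})=\sum_{b\in U\subseteq U_0}\vec\tau_U(M)\le\e^{4m(M)}\vec\tau_b(M).
\end{equation}

Consider the chain with jump rates $M$, killing rates $\1_{U_0}+k$ and any absorbing set $W\ni b$. We claim that $G(x,x)\le3$. The expected time spent at $x\notin U_0$ before hitting $U_0$ is at most $\vec\tau_{U_0\cup\{x\}}(M)/\vec\tau_{U_0}(M)\le2$. For $u\in U_0$ we have $G(u,x)\le G(u,u)\le1$. Here the first inequality is the maximum principle for the transpose of $L$, which applies because $\dv M\ge0$ off $b$. This proves the claim.

Since $\partial_{k_x}\log\Delta_W=G(x,x)$, the quantity
\[
\Xi(W,D)=\e^{-6Q(E\setminus D)}\,\Delta_W(M,\1_{U_0}+2k^D)
\]
decreases as $D$ shrinks. By \eqref{branch}, summing over the possible next branches,
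\[
\Xi(W_{i-1},D_{i-1})\ge\sum_{\gamma_i}w_{M,2k^{D_{i-1}}}(\gamma_i)\,\Xi(W_i,D_i).
\]
Iteration gives $\sum_o\omega(o)M^{t(o)}\le\Xi(\{b\},E)$. Now use \eqref{start}.
\end{proof}

\subsection{Connecting the forest}

We use the following result.

\begin{theorem}[Strong thin trees, {\cite[Theorem 1.1]{OAI26}}]\label{thm-thin}
There is an absolute constant $\vartheta\in\mathbb N$ such that every finite loopless $k$-edge-connected multigraph with at least two vertices has a spanning tree that contains at most a fraction $\vartheta/k$ of the edges of each cut.
\end{theorem}

A single thin tree may have far too small a weight $Q^t$. We obtain enough of them by applying the theorem to a random sparse network. Let $\mu\le Q/\kappa$ be the marginals of a random spanning tree. Then $\mu(E)=n-1$, and $\mu(\partial S)\ge1$ for every cut. The next lemma is the online sparsification of \cite{CMP16}. We include its proof.

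\begin{lemma}\label{lem-sparse}
There is a random $w\colon E\to[0,\infty)$ such that $\frac12\mu(\partial S)\le w(\partial S)\le\frac32\mu(\partial S)$ for all cuts, $\E|\supp w|\le64(n-1)$, and $\E[w^B]=\mu^B$ for all $B\subseteq E$.
\end{lemma}

\begin{proof}
Let $L_\mu$ be the Laplacian of the network $\mu$ on $\1^\perp$. For $e=(x,y)\in\supp\mu$, put $v_e=\sqrt{\mu_e}\,L_\mu^{-1/2}(\1_x-\1_y)$, so that $\sum_ev_ev_e^{\rm T}={\rm Id}$. Start from $Y_\pm=\frac14{\rm Id}$ and treat these edges in turn. At $e$, put
\[
s_\pm=\langle v_e,Y_\pm^{-1}v_e\rangle,\qquad q=\min\{1,8(s_++s_-)\}.
\]
Let $\xi_e=1/q$ with probability $q$, and $\xi_e=0$ otherwise. Add $\eta_\pm v_ev_e^{\rm T}$ to $Y_\pm$, where $\eta_\pm=\frac14\pm(1-\xi_e)$.

If $q=1$, both matrices increase. Otherwise $|\eta_\pm|s_\pm\le\frac12$, so they stay positive definite, and conditionally on the past
\[
\E\frac{\eta_\pm}{1+\eta_\pm s_\pm}\ge\frac14-2s_\pm\E\eta_\pm^2\ge\frac14-\frac{2s_\pm}q\ge0 .
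\]
By the Sherman--Morrison formula, $\E Y_\pm^{-1}\preceq4\,{\rm Id}$ at all times. Hence $\E q\le64|v_e|^2$. At the end, the positivity of $Y_\pm$ says that $\frac12{\rm Id}\preceq\sum_e\xi_ev_ev_e^{\rm T}\preceq\frac32{\rm Id}$. Each $\xi_e$ has conditional mean one, so $w=\xi\mu$ has the three properties.
\end{proof}

\begin{lemma}\label{lem-conn}
Let $\kappa\ge C$. Let $t\subseteq E$ be a spanning forest with $K+1$ components, and suppose that $\dv f=\dv t$ and $|f|\le Q/2$. Then
\[
\P\big(\dv(N+t)=d,\ N+t\text{ is connected}\big)\ge2^{-K}p_*\,\e^{-C\delta-8\|f\|^2}.
\]
\end{lemma}

\begin{proof}
Given $w$, choose an integer $j$ so large that $\lceil8\vartheta jw_e\rceil\le10\vartheta jw_e$ for all $e$. The multigraph with multiplicities $\lceil8\vartheta jw_e\rceil$ is $4\vartheta j$-edge-connected. As long as half of every cut remains, Theorem~\ref{thm-thin} lets us remove a spanning tree that uses at most a fraction $1/(2j)$ of each original cut. This yields $j$ disjoint trees. Let $s\subseteq E$ be one of them, chosen uniformly. Then
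\[
|s\cap\partial S|\le8\vartheta\mu(\partial S),\qquad\P(e\in s\mid w)\le10\vartheta w_e .
\]
Put $\chi=\prod_{e\in s}\min(1,\kappa w_e)$. Since $w_e\log^+\frac1{\kappa w_e}\le\frac1\kappa$ on $\supp w$, Jensen's inequality gives $\E\chi\ge\e^{-640\vartheta\delta}$.

Choose a set $s'\subseteq s$ of $K$ edges that connects the components of $t$. Averaging over $(w,s)$ only, define
\[
Y(N)=\E_{w,s}\big[\chi\,N^{s'}/Q^{s'}\big].
\]
If $Y(N)>0$, then $N+t$ is connected. We apply the second moment method on the event $\{\dv N=z\}$, where $z=d-\dv t$.

The sum of $d-\dv s'$ over any set $S$ is at most $9\vartheta\mu(\partial S)$ in absolute value. By the max-flow min-cut theorem, there is an $f'$ with $\dv f'=d-\dv s'$ and $|f'|\le9\vartheta\mu\le Q/2$. It satisfies $\|f'\|^2\le81\vartheta^2\delta$. By \eqref{mecke} and Proposition~\ref{prop-lower} with $F=Q-f+f'\ge0$,
\[
\E[Y;\dv N=z]=\E\big[\chi\,p(z-\dv s')\big]\ge p_*\e^{-C\delta-4\|f\|^2}.
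\]

The polynomial $Y^2$ is a nonnegative combination of products of falling factorials. Therefore $\E[Y^2;\dv N=z]\le\E[Y^2]\max p$. With tildes marking an independent copy of $(w,s)$,
\[
\E[Y^2]=\E\Big[\chi\widetilde\chi\prod_{e\in s'\cap\widetilde s'}\Big(1+\frac1{Q_e}\Big)\Big]\le\E\prod_{e\in s'}\Big(1+\frac{\kappa\widetilde w_e}{Q_e}\Big)=\E\prod_{e\in s'}\Big(1+\frac{\kappa\mu_e}{Q_e}\Big)\le2^K.
\]
The lemma follows from Proposition~\ref{prop-upper} and the Cauchy--Schwarz inequality.
\end{proof}

It remains to control the factor $\e^{4m(M)}$ in Lemma~\ref{lem-count}.

\begin{lemma}\label{lem-bad}
Let $\kappa\ge C$. For every $t\subseteq E$ and every $z$,
\[
\P\big(\dv N=z,\ C\delta<m(N+t)<\infty\big)\le p_*\e^{-7n}.
\]
\end{lemma}

\begin{proof}
Write $N$ as a sum of two independent Poisson fields with means $Q/2$, and let $N'$ be the first. Put $j=\lfloor\kappa/8\rfloor$ and
\[
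V=\max_P\big[j(|P|-1)-N'(\partial P)\big].
\]
By the Nash-Williams formula \cite[Chapter 51]{Sch03}, $N'$ contains $j$ edge-disjoint forests with $j(n-1)-V$ edges in total. If $N+t$ is connected, we can complete them to spanning trees with $V$ edges of resistance at most one. Foster's identity then gives $m(N+t)\le(n+V)/j$. This is at most $C\delta$ if $V\le10n$.

The parts of a maximizing partition are connected in $N'$. Obtain $N''$ by keeping each edge of $N'$ with probability $\frac14$. Connected parts all remain connected with probability at least $4^{-n}$. Moreover, $j(|P|-1)\le Q(\partial P)/8$ and $\E\e^{-N'(\partial P)}\le\e^{-Q(\partial P)/4}$. Hence
\[
\E\e^V\le4^n\sum_P\P(\text{each part of $P$ is connected in }N'')\,\e^{-Q(\partial P)/8}=4^n,
\]
because the summand is the probability that $P$ is the partition into components of $N''$. Apply Proposition~\ref{prop-upper} to the independent field $N-N'$. For $\kappa$ large we get
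\[
\P(V>10n,\ \dv N=z)\le4^n\e^{-10n}\,2^{n/2}p_*\e^{C\delta}\le p_*\e^{-7n}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

The bound $m\le\delta$ is Lemma~\ref{lem-net}(i). The rest of the proof has four steps.

\step{1}{The upper bound.} Insert Proposition~\ref{prop-upper} in \eqref{rep}.

\step{2}{The lower bound for reversible chains.} Run the plain process, and let $h$ be the current in the network $Q$ with divergence $d-\dv t$. By Thomson's principle, $\|h\|\le\|f\|+r(a,b)^{1/2}$. Since $r(a,b)\le m$, Lemma~\ref{lem-flow} gives $\E\|h\|^2\le Cm$. So far we have not used reversibility.

If $\pi_xA_{x,y}=\pi_yA_{y,x}$ with $\pi>0$, then $g_x=\sqrt{l_x/\pi_x}$ and $Q$ is symmetric. The flow $F_{x,y}=Q_{x,y}+h^+_{x,y}+h^-_{y,x}$ is nonnegative, has the divergence of $h$, and satisfies $\|F-Q\|^2\le2\|h\|^2$. By \eqref{rep}, Proposition~\ref{prop-lower} and Jensen's inequality, $\rho_{ab}/\widehat\rho_{ab}\ge\e^{-Cm}$.

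\step{3}{The lower bound for $m\le1/C$.} A current satisfies $|h_e|\le Q_er(e)^{1/2}\|h\|$, and $r(e)\le m$. So $F=Q+h\ge0$ whenever $\|h\|^2\le1/m$. By \eqref{rep}, Proposition~\ref{prop-lower} and Markov's inequality,
\[
\rho_{ab}/\widehat\rho_{ab}\ge\e^{-Cm}\big(1-2\,\E\|h\|^2-m\,\E\|h\|^2\big).
\]
For small $m$ this is at least $\e^{-Cm}$, with a larger $C$. Part (ii) is proved.

\step{4}{The lower bound for $\kappa\ge C$.} By Step 3 we may assume that $\delta\ge1/C$. Constant factors can then be absorbed into $\e^{-C\delta}$. Run the frozen process, and put
\[
J(t)=\E\big[\e^{-4m(N+t)};\ \dv(N+t)=d\big],
\]
where the expectation is over $N$ only. By Lemma~\ref{lem-count}, \eqref{mecke} and \eqref{omega},
\begin{equation}\label{final}
\E[\vec\tau_b(N);\dv N=d]\ge\sum_o\omega(o)Q^tJ(t)\ge\vec\tau_b(Q)\,\E\big[2^K\e^{-6Q(E\setminus D)}J(t)\big].
\end{equation}
By Lemma~\ref{lem-flow}, $\|f\|^2+Q(E\setminus D)\le C\delta$ with probability at least $\frac12$. On this event, the probability in Lemma~\ref{lem-conn} is at least $2^{-K}p_*\e^{-C\delta}$. For $\kappa$ large, this exceeds $p_*\e^{-2n}$. By Lemma~\ref{lem-bad}, at least half of the probability comes from configurations with $m(N+t)\le C\delta$. Hence $2^KJ(t)\ge p_*\e^{-C\delta}$ on this event. Substituting in \eqref{final} and using \eqref{rep} proves (iii).\qed

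\section{Measurable functionals and growing boxes}\label{sec-appl}

Since Theorem~\ref{thm-main} is pointwise, it can be integrated against any nonnegative function.

\begin{cor}\label{cor-F}
Let $\kappa_0\ge C$, or let the chain be reversible and $\kappa_0>0$. Let $F\ge0$ be measurable, with $F(l)=0$ whenever $\kappa(l)<\kappa_0$. Then, with an absolute implied constant,
\[
\E_a\big[F(\ell_T)\1_{\{X_T=b,\,R_T=R\}}\big]=\e^{O(n/\kappa_0)}\int F(l)\,\widehat\rho_{ab}(l)\,\sigma_T(\d l).
\]
\end{cor}

For symmetric $A$ we have $g=\sqrt l$, $Q_{x,y}=A_{x,y}\sqrt{l_xl_y}$ and $\tau(Q)=2^{n-1}\vec\tau_b(Q)$. Formula \eqref{rhohat} becomes
\[
\widehat\rho_{ab}(l)=\e^{\langle\sqrt l,A\sqrt l\rangle}\,\frac{\sqrt{l_al_b}}{\prod_xl_x}\,\Big(\frac{\vec\tau_b(Q)}{(4\pi)^{n-1}}\Big)^{1/2}.
\]
Consider simple random walk on $\Z^\nu$ with unit rates, and a connected set $R$. Then $\kappa\ge\min_xl_x$. Fix $\eta>0$ and suppose that $F$ is supported on profiles with $\min_xl_x\ge\eta T/n$. The error factor in Corollary~\ref{cor-F} is then $\exp O(n^2/(\eta T))$. For boxes of side $\alpha_T$, the setting of \cite[Section 3.3]{BHK07}, the corollary is thus an asymptotic equivalence when $\alpha_T\ll T^{1/(2\nu)}$. It determines the logarithm of the expectation up to $o(n)$ in the whole range $\alpha_T\ll T^{1/\nu}$.

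\section{Discussion}\label{sec-dis}

\subsection{Historical background}

A series for the law of the occupation times goes back to Good \cite{Go61}. Formula \eqref{BHK} grew out of Luttinger's supersymmetric integrals \cite{Lut83}. The positive formula of \cite{HKST18}, stated there for symmetric rates, also records the last-exit tree and the net edge crossings. It is the counterpart of a formula of Merkl, Rolles and Tarr\`es \cite{MRT19} for the vertex-reinforced jump process. For a fixed chain, Herv\'e and Ledoux \cite{HL13} proved a local limit theorem for the density near its mean.

The closest earlier result is that of Pemmasani \cite{Pem26}. It contains an explicit leading constant, expressed through spanning trees in the reversible case, and it also covers discrete time. Since $\kappa(sl)=s\kappa(l)$, Theorem~\ref{thm-main} recovers its $O(1/T)$ asymptotics for the density. What is new here is that the constant is absolute, the dependence on $n$ is optimal, and the estimate extends down to $\kappa$ of order one.

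\subsection{Origins of the tools}

Pairing the edges at a vertex, as in \eqref{split}, is the classical route to lower bounds for Eulerian orientations \cite{Sch83}. The factor $\tau^{-1/2}$ in their number appears in the work of Isaev, McKay and Zhang, as an asymptotic formula for expanders and as a general upper bound; see \cite{IMZ24}. Proposition~\ref{prop-lower} is similar in spirit to the capacity bounds of \cite{BLP23}, and Lemma~\ref{lem-core} to the resistance clustering of \cite{AALO18}.

The plain process is Wilson's algorithm \cite{Wi96}. Freezing saturated coordinates is familiar from discrepancy theory \cite{LM15}. Completing a thin tree to a circulation is the method of \cite{AGMOS17}, and extracting disjoint thin trees is an idea from \cite{OS11}. The construction in Lemma~\ref{lem-sparse} is due to Cohen, Musco and Pachocki \cite{CMP16}, and builds on \cite{BSS12}.

\subsection{The threshold for non-reversible chains}

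Theorem~\ref{thm-thin} is taken from a preprint, and it enters only in Lemma~\ref{lem-conn}. The earlier theorem of Anari and Oveis Gharan \cite{AO15} allows $\vartheta$ to be a polynomial in $\log\log n$. With that input, the same proof gives Theorem~\ref{thm-main}(iii) with $C$ replaced by $C\vartheta^2$ in both places. By Proposition~\ref{prop-sharp}(ii), the threshold on $\kappa$ in \eqref{main} cannot be less than one. We have not determined its best value.

\end{document}
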